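\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Af}{\mathbf A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fg}{\mathfrak g}
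\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\tg}{\widetilde{\mathfrak g}}
\newcommand{\tN}{\widetilde{\mathcal N}}
\newcommand{\sT}{\mathsf T}
\newcommand{\tri}{\mathrm{tri}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\nv}{\mathrm{nv}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Sym}{Sym}

\title{The functor of points of the trianguline variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The trianguline variety is defined as a Zariski closure. We give it a moduli description: we determine its points with values in any finite local algebra, provided that no two characters in the parameter differ by an algebraic character. The weights may be repeated or non-integral, and the Galois representation may have monodromy. At sufficiently regular points of dominant integral weight, we deduce that the completed local ring is a weakly refined deformation ring.
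\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$. The local Galois representations that occur on eigenvarieties are organized by a purely local space, the trianguline variety $X_{\tri}$ \cite{BHS17}. Its geometry controls the classicality of $p$-adic automorphic forms and the existence of companion forms \cite{BHS19}.

However, $X_{\tri}$ is not defined by a deformation problem. It is the Zariski closure of a set of good points. This definition gives no test for whether a family of Galois representations, even one over the dual numbers, maps to $X_{\tri}$. The difficulty lies at the points added by the closure, and these include the critically refined classical points.

The purpose of this article is to supply such a test. We work over any finite extension $K/\Q_p$ in the text, and take $K=\Q_p$ in the introduction.

\subsection{The trianguline variety}
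Let $L$ be a large finite extension of $\Q_p$. Let $\fX$ be the rigid space over $L$ of framed deformations of a fixed $n$-dimensional mod $p$ representation of $G_{\Q_p}$, and let $\cT$ be the space of continuous characters of $\Q_p^\times$. A point $r$ of $\fX$ has a $(\varphi,\Gamma)$-module $D_{\rig}(r)$ over the Robba ring $\cR$, and a point $\delta$ of $\cT$ has a $(\varphi,\Gamma)$-module $\cR(\delta)$ of rank one.

A triangulation with parameter $\delta=(\delta_1,\dots,\delta_n)$ is a filtration with graded pieces $\cR(\delta_1),\dots,\cR(\delta_n)$. Consider the pairs $(r,\delta)$ such that $D_{\rig}(r)$ has a triangulation with parameter $\delta$, and $\delta$ satisfies a mild regularity condition. Their reduced Zariski closure in $\fX\times\cT^n$ is $X_{\tri}$.

We call $\delta$ \emph{multiplicity free} if no ratio $\delta_i/\delta_j$ with $i\neq j$ is an algebraic character $z\mapsto z^k$. At a semistable point this says that the eigenvalues of Frobenius are distinct.

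\subsection{Three conditions}
Let $A$ be a finite local $L$-algebra with residue field $L$, and write a bar for reduction to $L$. Let $(r,\delta)$ be an $A$-point of $\fX\times\cT^n$, and put $D=D_{\rig}(r)$. For a character $\eta\colon\Q_p^\times\to L^\times$, let $V_\eta(D)$ be Fontaine's module of almost de Rham periods of $D(\eta^{-1})$. It is a free $A$-module with a nilpotent operator $\nu$, and it depends only on $D[1/t]$. The lattice $D$ gives it a Hodge filtration. Here are the conditions we impose.
\begin{enumerate}[(T1)]
\item $D[1/t]$ has a filtration $M_\bullet$ with $M_i/M_{i-1}\simeq\cR_A(\delta_i)[1/t]$.
\item The Sen polynomial of $r$ is $\prod_i(T-\wt\delta_i)$.
\item For all $\eta$ and $i$, regard $V_\eta(D)/(V_\eta(M_i)+\Fil^0)$ as an $A[T]$-module, with $T$ acting by $\nu$. Then its Fitting ideal is divisible by
\[
\prod_m\bigl(T-\wt\delta_m+\wt\bar\delta_m\bigr),
\]
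where $m$ runs over the indices $m>i$ for which $\wt(\bar\delta_m/\eta)$ is a positive integer.
\end{enumerate}
If $D$ itself has a triangulation with parameter $\delta$, then the module in (T3) is free over $A$, and the product is its characteristic polynomial. In general the module is not flat, and (T3) asks that it be at least that large. Only finitely many instances of (T3) are distinct.

\subsection{Points with values in Artinian rings}

\begin{theoremA}[Theorem \ref{thm:main}]
Suppose that $\bar\delta$ is multiplicity free. Then $(r,\delta)$ is an $A$-point of $X_{\tri}$ if and only if it satisfies \textup{(T1)}, \textup{(T2)} and \textup{(T3)}.
\end{theoremA}

A map from a rigid space factors through a closed subspace if and only if its restrictions to all infinitesimal neighborhoods of points do. So Theorem A applies to any family with multiplicity free parameters, reduced or not. Nothing is assumed about the weights. A ratio $\delta_i/\delta_j$ may also be the cyclotomic character times an algebraic character, as happens at Steinberg points. We make no claim when some $\delta_i/\delta_j$ is algebraic. In that case the filtration in (T1) need not be unique.

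Here is what was known. Closed points of $X_{\tri}$ satisfy (T1) by the work of Kedlaya, Pottharst and Xiao \cite{KPX} and of Liu \cite{Liu15}. Breuil, Hellmann and Schraen \cite{BHS19} showed that $X_{\tri}$ is locally modeled on an irreducible component of a variety of pairs of flags. They assume that the weights are distinct integers, and they exclude the cyclotomic ratios just mentioned. Wu \cite{Wu21} allowed repeated weights. The component in these models is again defined as a closure. Qian \cite{Qian} determined the closed points of $X_{\tri}$ under regularity hypotheses, using a moduli problem whose solution can be larger than $X_{\tri}$. Thus the case $A=L$ of Theorem A overlaps with Qian's theorem. What is new is the description of the scheme structure.

The proof has three parts. First, we modify the universal $(\varphi,\Gamma)$-module along $t=0$ so that, at a given point, any two weights that differ by an integer become equal. Condition (T1) then becomes the existence of a genuine triangulation. This realizes $X_{\tri}$ locally as the closure of an open subset in the space defined by (T1) and (T2).

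Second, we compare that space with a scheme of pairs of flags, following \cite{BHS19}. At Steinberg points the comparison map need not be smooth. We prove that it is flat, and this is enough.

Third, we need a statement of linear algebra: the analog of (T3) cuts out a scheme that is flat over the space of eigenvalues. We show that the ideals involved lie in the image of Bezrukavnikov's functor \cite{Bez}. This reduces the statement to a computation with $2\times2$ matrices.

\subsection{Weakly refined deformations}
The classical points of eigenvarieties have dominant integral weights. At such points the description becomes simpler.

\begin{theoremB}[Theorem \ref{thm:refined}]
Let $x=(\bar r,\bar\delta)$ be a point of $X_{\tri}$ whose weights are integers with $\wt\bar\delta_1\geq\dots\geq\wt\bar\delta_n$. Assume that $\bar\delta_1\cdots\bar\delta_i$ does not differ by an algebraic character from any other product of $i$ of the $\bar\delta_m$. Then a deformation $(r,\delta)$ of $x$ lies in $X_{\tri}$ if and only if it satisfies \textup{(T2)} and, for each $i$, there is a morphism
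\[
\cR_A(\delta_1\cdots\delta_i)\longrightarrow\wedge^iD_{\rig}(r)
\]
with non-zero reduction.
\end{theoremB}

Such morphisms are the crystalline periods that Kisin \cite{Kisin} interpolated over the eigencurve. Bella\"iche and Chenevier \cite{BC} and Bergdall \cite{Bergdall} use them to define refined and weakly refined deformations. At a non-critical point these deformations are trianguline \cite[Theorem 2.5.6]{BC}. At a critical point the periods force certain differences of weights to be constant to first order \cite{Breuil,Bergdall}. Theorem B says that the periods and the Sen polynomial account for all the equations of $X_{\tri}$, to all orders, however critical the point is.

\subsection{Organization}
Section \ref{sec:review} collects the facts we use about $(\varphi,\Gamma)$-modules. Section \ref{sec:flags} contains the linear algebra, and involves no $p$-adic Hodge theory. Sections \ref{sec:change} and \ref{sec:flat} carry out the first two parts of the proof. Theorem A is proven in Section \ref{sec:main} and Theorem B in Section \ref{sec:refined}. An appendix computes a direct image needed in Section \ref{sec:flags}.

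\subsection{Notations and conventions}
From now on $K/\Q_p$ is a finite extension of degree $d$, and $K_l=K(\mu_{p^l})$. The field $L$ receives every embedding $\tau$ of $K$, and we enlarge it whenever convenient. The space $\cT$ parameterizes the continuous characters of $K^\times$. It is smooth of dimension $d+1$.

We write $z_\tau$ for the character given by $\tau$, and $|\cdot|_K$ for the normalized absolute value. The algebraic characters are the products $\prod_\tau z_\tau^{k_\tau}$ with $k_\tau\in\Z$. Weights are normalized by $\wt_\tau z_\tau=1$, so the cyclotomic character has weight $1$.

A \emph{test ring} is a finite local $L$-algebra with residue field $L$. The symbol $\Fitt$ denotes the zeroth Fitting ideal of a module over a polynomial ring in $T$. Its formation commutes with base change.

\section{Review of $(\varphi,\Gamma_K)$-modules}\label{sec:review}

\subsection{Cohomology}
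For an affinoid algebra $A$, let $\cR_A$ be the Robba ring of $K$ with coefficients in $A$. We have $\cR_L(z_\tau)=t_\tau\cR_L$ for elements $t_\tau$ whose product is $t$, up to a unit. Put
\[
\cT^+=\Bigl\{\prod z_\tau^{k_\tau}: \text{all } k_\tau\leq0\Bigr\},\qquad
\cT^-=\Bigl\{|\cdot|_K\prod z_\tau^{k_\tau}: \text{all } k_\tau\geq1\Bigr\}.
\]
An affinoid in $\cT$ contains only finitely many of these characters. The space $H^0(\cR_L(\delta))$ is a line if $\delta\in\cT^+$, and zero otherwise. The same holds for $H^2$ and $\cT^-$ \cite[Proposition 6.2.8]{KPX}. The cohomology of a $(\varphi,\Gamma_K)$-module over $\cR_A$ is computed by a perfect complex in degrees $[0,2]$, compatibly with base change \cite[Section 4.4]{KPX}.

We speak of triangulations over $\cR_A$ and over $\cR_A[1/t]$. Suppose that $A$ is a test ring and $\bar\delta$ is multiplicity free. Then there are no non-zero maps between the modules $\cR_L(\bar\delta_i)[1/t]$ for different $i$. By d\'evissage, a module has at most one triangulation with parameter $\delta$.

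\subsection{The Sen operator}\label{subsec:sen}
Let $D$ be a $(\varphi,\Gamma_K)$-module over $\cR_A$. The Lie algebra of $\Gamma_K$ acts on $D$ through an operator $\nabla$. On $D/t_\tau D$ this operator is linear over $\cR_A/t_\tau$, and its characteristic polynomial is the $\tau$-Sen polynomial of $D$.

For $l$ large, the Sen module of $D$ is defined over $K_l\otimes_{\Q_p}A$, and $\Gamma_{K_l}$ acts on it by exponentiating $\nabla$. Suppose that each $\tau$ extends to an embedding $K_l\to L$, and fix one extension. We write $\cV_\tau(D)$ for the corresponding component of the Sen module. It is a projective $A$-module of the same rank as $D$.

When $A=L$, the cohomology of $D/tD$ is the $\Gamma_K$-cohomology of the Sen module \cite{Liu08}. Hilbert's Theorem 90 then gives
\begin{equation}\label{eq:H1}
H^1(D/tD)\simeq\bigoplus_\tau\coker\bigl(\nabla\mid\cV_\tau(D)\bigr).
\end{equation}

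\subsection{Almost de Rham periods}
Let $A$ be a test ring and $\eta\colon K^\times\to L^\times$ a character. Let $M$ be a $(\varphi,\Gamma_K)$-module over $\cR_A[1/t]$, in the sense of \cite[Section 3.3]{BHS19}. We define $V_{\tau,\eta}(M)$ to be the largest submodule of the $\tau$-part of $D_{\mathrm{dif}}(M(\eta^{-1}))$ on which $\Gamma_K$ acts unipotently. We write $\nu$ for the action of $\nabla$ on it. This is the $\tau$-part of Fontaine's $D_{\mathrm{pdR}}(M(\eta^{-1}))$. Up to isomorphism it depends only on $\wt_\tau\eta$.

If $M=D[1/t]$, we put $V_{\tau,\eta}(D)=V_{\tau,\eta}(M)$ and
\[
\Fil^j=V_{\tau,\eta}(D)\cap t^jD^+_{\mathrm{dif}}(D(\eta^{-1})).
\]
Replacing $\eta$ by $\eta z_\tau^j$ replaces $\Fil^0$ by $\Fil^{-j}$.

For each $\tau$, choose finitely many characters $\eta$ whose $\tau$-weights are distinct modulo $\Z$. We call the pairs $(\tau,\eta)$ \emph{blocks}. In the next statement we consider only modules whose residual $\tau$-weights lie in these classes modulo $\Z$.

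\begin{proposition}\label{prop:fontaine}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item The functor $V_{\tau,\eta}$ is exact and takes values in free $A$-modules. On $\cR_A(\delta)$ it vanishes unless $j=\wt_\tau(\bar\delta/\eta)$ is an integer. In that case it has rank one, its filtration jumps in degree $-j$, and $\nu=\wt_\tau\delta-\wt_\tau\bar\delta$.
\item Giving a $(\varphi,\Gamma_K)$-module $D$ over $\cR_A$ is equivalent to giving $M=D[1/t]$ together with a $\nu$-stable filtration of $V_{\tau,\eta}(M)$ by direct summands, for each block. Exact sequences correspond to strict exact sequences.
\item The $\tau$-Sen polynomial of $D$ is
\[
\prod_{\eta}\prod_j\det\bigl(T-\wt_\tau\eta-j-\nu\mid\Fil^{-j}/\Fil^{1-j}\bigr).
\]
\item If $V_{\tau,\eta}(D)$ has its only jump in degree $0$, then reduction modulo $t$ identifies it with the generalized eigenspace of $\cV_\tau(D)$ for the eigenvalue $\wt_\tau\eta$. Under this identification $\nu=\nabla-\wt_\tau\eta$.
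\end{enumerate}
\end{proposition}

For integral weights, this is the theory of Fontaine \cite{Fontaine} and Berger \cite{Berger}, developed with coefficients in \cite[Section 3]{BHS19}. The general case follows by twisting. Indeed, a $B_{\mathrm{dR}}^+$-representation decomposes canonically according to $\tau$ and to the class of its weights modulo $\Z$ \cite[Section 3]{Fontaine}.

\subsection{The trianguline variety}
Let $\fX$ be the generic fiber of the framed deformation ring of an $n$-dimensional mod $p$ representation of $G_K$. Its completion at a point $\bar r$ pro-represents the framed deformations of $\bar r$ to test rings. The functor $D_{\rig}$ is an equivalence between the deformations of $\bar r$ and those of $D_{\rig}(\bar r)$.

Let $U_{\tri}\subset\fX\times\cT^n$ be the set of $(r,\delta)$ such that $D_{\rig}(r)$ has a triangulation with parameter $\delta$, and $\delta_i/\delta_j\notin\cT^+\cup\cT^-$ for $i\neq j$. Its reduced Zariski closure is $X_{\tri}$.

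\begin{definition}\label{def:conditions}
Let $(r,\delta)$ be a point of $\fX\times\cT^n$ with values in a test ring $A$, and put $D=D_{\rig}(r)$. We consider the following conditions.
\begin{enumerate}[(T1)]
\item $D[1/t]$ has a triangulation $M_\bullet$ with parameter $\delta$.
\item For each $\tau$, the $\tau$-Sen polynomial of $D$ is $\prod_i(T-\wt_\tau\delta_i)$.
\item For all $\tau$, $\eta$ and $i$, every element of
\[
\Fitt\bigl(V_{\tau,\eta}(D)/(V_{\tau,\eta}(M_i)+\Fil^0)\bigr)\subset A[T]
\]
is divisible by $\prod_m(T-\wt_\tau\delta_m+\wt_\tau\bar\delta_m)$. Here $T$ acts by $\nu$, and $m$ runs over the $m>i$ with $\wt_\tau(\bar\delta_m/\eta)\in\Z_{>0}$.
\end{enumerate}
\end{definition}

We will use the following facts. See \cite[Th\'eor\`eme 2.6 and Proposition 2.9]{BHS17} and \cite[Theorem 6.3.13]{KPX}.

\begin{theorem}\label{thm:known}
The subset $U_{\tri}$ is Zariski open and dense in $X_{\tri}$, and it is smooth over $\cT^n$. Every closed point of $X_{\tri}$ satisfies \textup{(T1)} and \textup{(T2)}.
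\end{theorem}

\section{Pairs of stable flags}\label{sec:flags}

\subsection{The flatness statement}
Let $k$ be a field of characteristic zero. Put $V=k^n$, $G=\GL(V)$ and $\fg=\mathrm{End}(V)$. Fix a function $h\colon\{1,\dots,n\}\to\Z$. Let $X^h$ be the scheme of triples $(\nu,F_\bullet,E_\bullet)$, where
\begin{itemize}
\item $\nu\in\fg$,
\item $F_\bullet$ is a complete $\nu$-stable flag in $V$, and
\item $E_\bullet$ is an increasing $\nu$-stable filtration by direct summands, with $E_j$ of rank $\#\{m:h(m)\leq j\}$.
\end{itemize}
Let $a_m$ be the eigenvalue of $\nu$ on $F_m/F_{m-1}$. These functions define a map $a\colon X^h\to\Af^n$. We let $T$ act by $\nu$, and put
\[
N_{ij}=V/(F_i+E_j),\qquad Q_{ij}=\prod_{m>i,\ h(m)>j}(T-a_m).
\]

\begin{definition}
The naive model $Y_h^{\nv}\subset X^h$ is defined by the equations
\[
\det(T-\nu\mid E_j/E_{j-1})=\prod_{h(m)=j}(T-a_m).
\]
The subscheme $Y_h\subset Y_h^{\nv}$ is defined by the conditions $\Fitt(N_{ij})\subset(Q_{ij})$ for all $i$ and $j$.
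\end{definition}

The latter conditions are closed, because $Q_{ij}$ is monic. Let $\disc=\prod_{m\neq m'}(a_m-a_{m'})$.

\begin{theorem}\label{thm:flags}
The scheme $Y_h$ is flat over $\Af^n$. Its ideal in $Y_h^{\nv}$ consists of the sections killed by a power of $\disc$.
\end{theorem}

Where $\disc$ is invertible, $V$ is a sum of eigenlines. On that part of $Y_h^{\nv}$, the module $N_{ij}$ is the sum of the lines with $m>i$ and $h(m)>j$. So $Y_h$ and $Y_h^{\nv}$ agree there, and only flatness needs proof. All the schemes are defined over $\Q$, so we may choose $k$ as we like.

\begin{example}
Knutson \cite{Knutson} proposed describing some closely related varieties by equalities of eigenvalues and rank conditions. For us, the conditions on the rank of $N_{ij}$ are not enough; compare the bad pairs of Mowlavi \cite{Mowlavi}. Take $h=(4,2,3,1)$ and $\nu=\mathrm{diag}(0,1,1,0)$. Let $F_\bullet$ and $E_\bullet$ be the flags of the ordered bases $(e_1,e_2,e_3,e_4)$ and $(e_1,e_3,e_2,e_4)$. This point lies in $Y_h^{\nv}$, and $\dim N_{ij}\geq\deg Q_{ij}$ for all $i,j$. But $\Fitt(N_{22})=(T)$, while $Q_{22}=T-1$.
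\end{example}

When $h=w$ is a permutation, $E_\bullet$ is a complete flag. We then write $X$ for $X^w$, and $b_j$ for the eigenvalue of $\nu$ on $E_j/E_{j-1}$. The naive equations become $b_{w(m)}=a_m$.

\begin{lemma}\label{lem:propagate}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item If $h$ is non-increasing, then $Y_h=Y_h^{\nv}$.
\item Let $w$ be the permutation such that $w(m)<w(m')$ if $h(m)<h(m')$, or if $h(m)=h(m')$ and $m>m'$. Let $\pi\colon X\to X^h$ be the projection. Then $Y_w=\pi^{-1}(Y_h)\cap Y_w^{\nv}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two rules. If $N'\to N$ is surjective, then $\Fitt(N')\subset\Fitt(N)$. If moreover the kernel is locally cyclic and killed by $T-c$, then $(T-c)\Fitt(N)\subset\Fitt(N')$.

For (a), write $\{m:h(m)>j\}=\{1,\dots,m_0\}$. If $i\geq m_0$ then $Q_{ij}=1$. Otherwise the second rule gives
\[
\prod_{m\leq i}(T-a_m)\cdot\Fitt(N_{ij})\subset\Fitt(V/E_j)=\Bigl(\prod_{m\leq m_0}(T-a_m)\Bigr),
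\]
and we cancel the monic factor.

For (b), let $j'<j''$ be consecutive ranks in the coarser filtration, and let $j'<j<j''$. Note that $w^{-1}$ is decreasing on $(j',j'']$. If $w^{-1}(j)>i$, then $Q_{ij'}=Q_{ij}\prod_{j'<l\leq j}(T-b_l)$. By the second rule, the condition at $(i,j')$ implies the condition at $(i,j)$. If $w^{-1}(j)\leq i$, then $Q_{ij}=Q_{ij''}$. By the first rule, the condition at $(i,j'')$ implies the condition at $(i,j)$.
\end{proof}

\subsection{Sheaves on the nilpotent fiber}
For a set $J$ of simple reflections, let $\tg_J$ be the smooth variety of pairs consisting of $\nu$ and a stable partial flag of type $J$. Write $\tg$ when the flag is complete, and let $\tN\subset\tg$ be the fiber over $a=0$. Thus $X=\tg\times_\fg\tg$, and $X^h=\tg\times_\fg\tg_J$ for a suitable $J$. Put $X_J=\tg\times_{\tg_J}\tg\subset X$.

Stratifying by the relative position of the flags shows that these fiber products have dimension $n^2$. They are reduced local complete intersections, and they agree with the derived fiber products. The components of $X$ are the closures $X_w$ of $Y_w^{\nv}\setminus\{\disc=0\}$, and $X_J$ is the union of the $X_w$ with $w\in W_J$. Note that $X_w\subset Y_w$.

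In this section a bar denotes the fiber over $a=0$. The scheme $\bar X=\tN\times_\fg\tg$ is a local complete intersection of dimension $n^2-n$.

Convolution $*$ makes $D^b\mathrm{Coh}^G(X)$ a monoidal category, acting on $D^b\mathrm{Coh}^G(\bar X)$ through the second flag. We use the following results of Bezrukavnikov and Riche \cite{BR}; see also \cite[Section 2.3]{BM}.
\begin{itemize}
\item Each $X_w$ is Cohen--Macaulay. Hence it is flat over $\Af^n$.
\item If $\ell(wv)=\ell(w)+\ell(v)$, then $\cO_{X_v}*\cO_{X_w}\simeq\cO_{X_{wv}}$.
\item The functors $\sT_w=(-)*\cO_{X_w}$ are invertible. Put $\Theta_J=(-)*\cO_{X_J}$. For a simple reflection $s$ there are distinguished triangles
\begin{equation}\label{eq:triangles}
\mathrm{id}\to\Theta_s\to\sT_s,\qquad \sT_s^{-1}\to\Theta_s\to\mathrm{id}.
\end{equation}
\end{itemize}
Write $\cO_w$ for the structure sheaf of $\bar X_w$. By flatness, $\cO_w=\sT_w\cO_e$.

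Let $\mathcal P$ be the category of perverse sheaves on the flag variety that are constructible along the Schubert cells. Its simple objects are $L_w$ and its costandard objects are $j_{w*}$.

\begin{theorem}[Bezrukavnikov]\label{thm:bez}
There is a fully faithful triangulated functor $\Phi\colon D^b(\mathcal P)\to D^b\mathrm{Coh}^G(\bar X)$ with $\Phi(j_{w*})\simeq\cO_w$. It takes each object of $\mathcal P$ to a Cohen--Macaulay sheaf whose support is a union of irreducible components of $\bar X$.
\end{theorem}

This is the restriction to the finite flag variety of the second equivalence in \cite[Theorem 1]{Bez}. For the stated properties see \cite[Section 11]{Bez} and \cite[Section 7]{HHS}.

Let $\cC$ be the essential image of $\Phi$, and let $\cA$ be that of $\mathcal P$. The category $\cC$ is closed under cones, direct summands and cohomology sheaves. In particular, $\cA$ is closed under kernels and cokernels of equivariant maps. As in any highest weight category, $\cC^{\geq0}$ is generated under extensions by the objects $\cO_w[-q]$ with $q\geq0$.

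\begin{lemma}\label{lem:filtration}
The sheaf $\cO_{X_J}$ has an equivariant filtration whose graded pieces are the $\cO_{X_w}$ with $w\in W_J$. In particular, $\cO_{\bar X}$ is a successive extension of the $\cO_w$.
\end{lemma}

\begin{proof}
List $W_J$ in order of decreasing length. Fix $w$, and let $I$ be the ideal of the union of the components that precede $X_w$. Let $p_w=\prod(a_i-a_j)$, taken over the transpositions $(i\,j)\in W_J$ with $i<j$ and $w(i)<w(j)$. It suffices to show that the image of $I$ in $\cO_{X_w}$ is $p_w\cO_{X_w}$.

The equivariant class of the Schubert variety of $w$, in the flag variety of the Levi subgroup, is represented by a polynomial in $a$ and $b$. This polynomial vanishes on $X_v$ unless $v\leq w$, and it restricts to $\pm p_w$ on $X_w$. So the image contains $p_w$.

Conversely, take a factor $a_i-a_j$ of $p_w$. Since $X_w$ is Cohen--Macaulay and flat over $\Af^n$, the divisor $a_i=a_j$ in $X_w$ has no embedded points, and the other eigenvalues are distinct at its generic points. Near such a point, $X$ is smoothly equivalent to its analog for $n=2$. There $X_w$ becomes the diagonal, and $X_{w(i\,j)}$ becomes the other component. On the diagonal, the divisor $a_1=a_2$ is smooth and lies in the other component. Hence our divisor is reduced and lies in $X_{w(i\,j)}$, which precedes $X_w$. So sections of $I$ are divisible by $a_i-a_j$ on $X_w$. By flatness over $\Af^n$, they are divisible by $p_w$.
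\end{proof}

Let $\pi\colon\bar X\to\bar X^h$ be the projection, and let $J$ be the type of $E_\bullet$. By base change, $\Theta_J=L\pi^*R\pi_*$. We also recall the standard formula
\begin{equation}\label{eq:pushforward}
R\pi_*L\pi^*\cG\simeq\cG\otimes_{k[b]^{W_J}}k[b].
\end{equation}
Define $\cC^h$ to be the category of $\cG\in D^b\mathrm{Coh}^G(\bar X^h)$ with $L\pi^*\cG\in\cC$.

\begin{lemma}\label{lem:exact}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item The functors $\sT_w$ and $\Theta_J$ preserve $\cC$ and $\cC^{\leq0}$. The functors $\sT_w^{-1}$ preserve $\cC$ and $\cC^{\geq0}$.
\item If $\cF\in\cA$, then $R^q\pi_*\cF=0$ for $q>0$.
\item The category $\cC^h$ is closed under cones, summands and cohomology sheaves.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\ell(sw)>\ell(w)$ then $\sT_s\cO_w=\cO_{sw}$, and otherwise $\sT_s^{-1}\cO_w=\cO_{sw}$. In both cases \eqref{eq:triangles} shows that $\Theta_s\cO_w$ is an extension of the sheaves $\cO_w$ and $\cO_{sw}$, in some order. So $\Theta_s$ preserves $\cC$ and $\cC^{\geq0}$. By \eqref{eq:triangles} again, $\sT_s^{\pm1}$ preserve $\cC$, and $\sT_s^{-1}$ preserves $\cC^{\geq0}$. Its left adjoint $\sT_s$ then preserves $\cC^{\leq0}$. The claim about $\Theta_J$ follows from Lemma \ref{lem:filtration}. This proves (a).

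For $\cF\in\cA$, part (a) shows that $L\pi^*R\pi_*\cF$ lies in $\cC^{\leq0}$. Since $\pi$ is surjective, $L\pi^*$ preserves the top non-zero degree of a complex. This proves (b), and also shows that $\pi_*\cF\in\cC^h$.

Finally, let $\cG\in\cC^h$. By \eqref{eq:pushforward} and (b), the sheaf $H^q(\cG)$ is a direct summand of $\pi_*H^q(L\pi^*\cG)$. So it lies in $\cC^h$. The other claims in (c) are clear.
\end{proof}

Call a sheaf on $\bar X$ \emph{deep} if it vanishes at all points where $\nu$ is regular or subregular. The next lemma is a coherent version of an observation of Ko, Mazorchuk and Mr\dj en \cite{KMM} on the cokernels of inclusions of Verma modules.

\begin{lemma}\label{lem:deep}
If $\cK\in\cA$ is deep, then $\Hom(\cO_w,\cK)=\Ext^1(\cO_w,\cK)=0$ for all $w$.
\end{lemma}

\begin{proof}
We must show that $\Hom(\cO_e,\sT_w^{-1}\cK[q])=0$ for $q\leq1$. The complex $\sT_w^{-1}\cK$ lies in $\cC^{\geq0}$. Its cohomology is deep, since convolution commutes with restriction to open subsets of $\fg$. So it is enough to show that $\Hom(L_e,L_x)=\Ext^1(L_e,L_x)=0$ whenever $\Phi(L_x)$ is deep.

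The sheaf $\Phi(L_e)=\cO_e$ is not deep. Neither is $\Phi(L_s)=\ker(\cO_s\to\cO_e)$, because $\bar X_s$ has points off the diagonal with $\nu$ subregular. Thus $\ell(x)\geq2$. The dimension of $\Ext^1(L_e,L_x)$ is the Kazhdan--Lusztig coefficient $\mu(e,x)$, which then vanishes \cite[(2.3.e)]{KL}.
\end{proof}

\subsection{The Fitting ideals}

\begin{proposition}\label{prop:member}
The structure sheaf of $\bar Y_h$ lies in $\cC^h$.
\end{proposition}

\begin{proof}
For $0<i<n$, let $\tg_i$ be the variety of pairs $(\nu,F)$ with $F$ stable of dimension $i$. Let $\tg_{i,n-1}$ be the variety that also records a stable hyperplane $H\supset F$. For $0<i,e<n$, put
\[
X_{ie}=\tg_i\times_\fg\tg_e,\qquad \Omega=\tg_{i,n-1}\times_{\tg_{n-1}}\tg_{e,n-1}.
\]
Both have dimension $n^2$, so they agree with the derived fiber products. By Proposition \ref{prop:koszul}, the derived direct image of $\cO_\Omega$ on $X_{ie}$ is the sheaf
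\[
\cS=\cO[T]/\Fitt\bigl(V/(F+E)\bigr).
\]

We claim that the derived pullback of $\cS$ to $\bar X$ lies in $\cC$. Apply to $\cO_e$ the three functors $\Theta_J$ attached to $\tg_i$, $\tg_{n-1}$ and $\tg_e$, in this order. The result lies in $\cC$ by Lemma \ref{lem:exact}. It is the direct image on $\bar X$ of the structure sheaf of the derived fiber product
\[
\tN\times_{\tg_i}\tg\times_{\tg_{n-1}}\tg\times_{\tg_e}\tg .
\]
The structure sheaf of each $\tg_J$ is a direct summand of the derived direct image of $\cO_{\tg}$, as in \eqref{eq:pushforward}. So we obtain a direct summand if we replace the two middle copies of $\tg$ by $\tg_{i,n-1}$ and $\tg_{e,n-1}$. By base change, this summand is the derived pullback of $\cS$. This proves the claim.

Take $e$ to be the rank of $E_j$. By Lemma \ref{lem:exact}(c), the sheaf $\cO[T]/\Fitt(N_{ij})$ on $\bar X^h$ lies in $\cC^h$. So does $\cO$, by Lemma \ref{lem:filtration}. The characteristic polynomial of $\nu$ on $\bar X^h$ is $T^n$, and it belongs to $\Fitt(N_{ij})$. Therefore
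\[
\mathcal M_{ij}=\ker\bigl(\cO[T]/T^n\to\cO[T]/\Fitt(N_{ij})\bigr)
\]
lies in $\cC^h$.

On $\bar X^h$ we have $Q_{ij}=T^c$ for some $c$. The condition $\Fitt(N_{ij})\subset(Q_{ij})$ is the vanishing of the $c$ maps $\mathcal M_{ij}\to\cO$ that extract the coefficients of $1,T,\dots,T^{c-1}$. This condition is automatic if $F_i$ or $E_j$ is $0$ or $V$. The naive equations are invariant functions, that is, equivariant maps $\cO\to\cO$. So $\cO_{\bar Y_h}$ is the cokernel of an equivariant map between sheaves in $\cC^h$.
\end{proof}

\subsection{The regular and subregular loci}

\begin{lemma}\label{lem:subregular}
Let $w$ be a permutation, and let $\xi$ be the generic point of a component of $\bar X$ at which $\nu$ is regular or subregular. Then $Y_w=X_w$ near $\xi$.
\end{lemma}

\begin{proof}
It suffices to find, near $\xi$, a scheme $Y'$ with $Y_w\subset Y'\subset Y_w^{\nv}$ on which $\disc$ is not a zero divisor. Indeed, such a $Y'$ lies in $X_w$.

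If $\nu$ is regular, a stable flag is the same as an ordering of the eigenvalues. Then $Y_w^{\nv}\simeq\tg$ near $\xi$, and we take $Y'=Y_w^{\nv}$.

In the subregular case we may restrict to a transverse slice. Take the $\cO[T]$-module $V$ with generators $e_1,e_2$ and relations
\[
(T-z)e_1+ye_2=0,\qquad xe_1+q(T)e_2=0,
\]
where $q$ is monic of degree $n-1$. The $n+2$ parameters $x,y,z,q$ give a slice to the orbit of Jordan type $(n-1,1)$. The characteristic polynomial is $\chi=(T-z)q-xy$.

Consider a stable $F_i$ such that $e_2$ generates $V/F_i$. Then $V/F_i=\cO[T]/Q_F$ with $Q_F$ monic of degree $n-i$, and $e_1$ maps to a polynomial $\phi$ of degree less than $n-i$. Write $\chi=Q_F\chi_F$. The first relation says that
\[
(T-z)\phi+y=c\,Q_F
\]
for a scalar $c$. It follows that $(T-z)(x\phi+q)=Q_F(\chi_F+xc)$. So the second relation says that $\chi_F(z)=-xc$.

At the origin of the slice, both $F_i$ and $V/F_i$ are cyclic if $c\neq0$. The rest of the flag is then determined by an ordering of the eigenvalues. We obtain a chart with coordinates $(c,z,a)$, $c\neq0$, in which
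\[
y=c\,Q_F(z),\qquad x=-\chi_F(z)/c .
\]
As $i$ varies, these charts contain the generic points of the $n-1$ lines that make up the subregular Springer fiber. So for some $i$ and $j$, the point $\xi$ lies in the product of the chart for $F_i$ and the chart for $E_j$. We write $c',\phi',Q_E,\chi_E$ for the data of $E_j$.

Put $Q=Q_{ij}$. On $Y_w^{\nv}$ we can factor
\[
Q_F=QQ_1,\quad Q_E=QQ_2,\quad \chi_F=PQ_2,\quad \chi_E=PQ_1,
\]
where each factor is a product of terms $T-a_m$. Put $g=cQ_1-c'Q_2$. Comparing the two expressions for $y$ and for $x$, we see that $Y_w^{\nv}$ is given in the coordinates $(c,c',z,a)$ by
\[
Q(z)g(z)=P(z)g(z)=0.
\]
Let $Y'$ be the hypersurface $g(z)=0$. No $a_m-a_{m'}$ divides $g(z)$, so $\disc$ is not a zero divisor on $Y'$.

Finally, $N_{ij}=\cO[T]/(Q_F,Q_E,\phi-\phi')$, and $(T-z)(\phi-\phi')=Qg$. On $Y_w$, the monic polynomial $Q$ divides $\phi-\phi'$. Hence $T-z$ divides $g$, and so $Y_w\subset Y'$.
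\end{proof}

\subsection{Proof of Theorem \ref{thm:flags}}
Scaling $\nu$ grades all our structure sheaves in non-negative degrees, locally over the flag varieties. The $a_m$ have degree one. So we may use the graded form of Nakayama's lemma.

Suppose first that $h=w$ is a permutation. By Proposition \ref{prop:member}, there is an exact sequence
\[
0\to\cK\to\cO_{\bar Y_w}\to\cO_w\to0
\]
in $\cA$. The support of $\cK$ is a union of components of $\bar X$, so $\cK$ is deep by Lemma \ref{lem:subregular}. The sequence splits by Lemma \ref{lem:deep}. Thus $\cK$ is a quotient of $\cO_{\bar X}$. But $\Hom(\cO_{\bar X},\cK)=0$ by Lemmas \ref{lem:filtration} and \ref{lem:deep}, so $\cK=0$. The surjection $\cO_{Y_w}\to\cO_{X_w}$ is therefore an isomorphism modulo $a$. Its target is flat over $\Af^n$, so $Y_w=X_w$.

For general $h$, take $w$ as in Lemma \ref{lem:propagate}(b). The sheaf $\pi^*\cO_{\bar Y_h}$ lies in $\cA$, and its quotient by $b_1,\dots,b_n$ is $\cO_{\bar Y_w}=\cO_w$. The functor $\pi_*$ is exact on $\cA$. Using \eqref{eq:pushforward}, we get
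\[
R\pi_*\cO_w=\cO_{\bar Y_h}\otimes_{k[b]^{W_J}}k=\cO_{\bar Y_h}.
\]
The left side is the derived reduction of $R\pi_*\cO_{X_w}$ modulo $a$. Since it is concentrated in degree zero, $R\pi_*\cO_{X_w}$ is a sheaf that is flat over $\Af^n$. The map $\cO_{Y_h}\to\pi_*\cO_{X_w}$ is an isomorphism modulo $a$, hence an isomorphism. This proves that $Y_h$ is flat. \qed

\section{Changing the weights in a family}\label{sec:change}

In this section and the next we fix an $L$-point $x=(\bar r,\bar\delta)$ of $\fX\times\cT^n$. We assume that $\bar\delta$ is multiplicity free and that $x$ satisfies (T1) and (T2).

For each $\tau$, sort the numbers $\wt_\tau\bar\delta_i$ into classes modulo $\Z$. In each class choose a character $\eta$, among the $\bar\delta_i$, with the largest weight. The pairs $(\tau,\eta)$ are our blocks. An index $i$ \emph{belongs} to $(\tau,\eta)$ if $k_{i\tau}=\wt_\tau(\eta/\bar\delta_i)$ is an integer. In that case $k_{i\tau}\geq0$. For any tuple $\delta$ put
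\[
\delta_i'=\delta_i\prod_\tau z_\tau^{k_{i\tau}} .
\]
By construction,
\begin{equation}\label{eq:equalweights}
\wt_\tau(\bar\delta_i'/\bar\delta_j')\in\Z\quad\Longrightarrow\quad\wt_\tau(\bar\delta_i'/\bar\delta_j')=0 .
\end{equation}

\subsection{Modifications}
We use an operation that appears in work of Ding \cite{Ding} and Wu \cite{Wu24}. Let $D$ be a $(\varphi,\Gamma_K)$-module over an affinoid algebra $A$. Suppose that its $\tau$-Sen polynomial factors as $QS$, with $Q$ and $S$ monic and comaximal. Put
\[
D^Q=t_\tau D+Q(\nabla)D .
\]
We have $D/t_\tau D=\ker Q(\nabla)\oplus\ker S(\nabla)$, so $D/D^Q$ is finite projective over $\cR_A/t_\tau$. Hence $D^Q$ is a $(\varphi,\Gamma_K)$-module. Its formation commutes with base change, and its $\tau$-Sen polynomial is $Q(T-1)S(T)$. The other Sen polynomials do not change. We record two more properties.
\begin{enumerate}[(i)]
\item The operation is exact on modules whose $\tau$-Sen operator is killed by $QS$. It sends $\cR_A(\delta)$ to $\cR_A(\delta z_\tau)$ if $Q(\wt_\tau\delta)=0$, and to $\cR_A(\delta)$ if $S(\wt_\tau\delta)=0$.
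\item If $Q(T-1)$ and $S$ are also comaximal, then $(D^Q)^S=t_\tau D$.
\end{enumerate}

Let $B$ be a small affinoid neighborhood of $x$ in $\fX\times\cT^n$. Let $U\subset B$ be the closed subspace defined by (T2), and let $D$ be the universal $(\varphi,\Gamma_K)$-module over $U$. Weights that are distinct at $x$ give comaximal factors of the Sen polynomial over $U$. So we can repeatedly raise by one the weights that are lowest at $x$ in a given block. After finitely many steps we obtain $D'\subset D$, with $D'[1/t]=D[1/t]$ and with Sen polynomials $\prod_i(T-\wt_\tau\delta_i')$.

\begin{lemma}\label{lem:T1}
Consider a deformation of $x$ to a test ring, satisfying \textup{(T2)}. Then $D'$ is the lattice in $D[1/t]$ whose filtration on each block has its only jump in degree $0$. Condition \textup{(T1)} holds if and only if $D'$ has a triangulation with parameter $\delta'$.
\end{lemma}

\begin{proof}
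The first claim follows from Proposition \ref{prop:fontaine}(c). Suppose that $M_\bullet$ is as in (T1). For each block, give $V_{\tau,\eta}(M_i)$ and $V_{\tau,\eta}(M_i/M_{i-1})$ the filtration with its only jump in degree $0$. By Proposition \ref{prop:fontaine}(a) and (b), this defines a filtration of $D'$ with graded pieces $\cR_A(\delta_i')$. For the converse, invert $t$.
\end{proof}

\subsection{The trianguline variety as a saturation}
Choose an integer $C$ larger than all the $k_{i\tau}$, and put
\[
\Delta=\prod_\tau\prod_{i\neq j}\prod_{|m|\leq C}\bigl(\wt_\tau\delta_i-\wt_\tau\delta_j-m\bigr).
\]
We take $C$ so large that $\Delta$ vanishes at each point of $B$ where some $\delta_i/\delta_j$ with $i\neq j$ lies in $\cT^+\cup\cT^-$.

\begin{proposition}\label{prop:saturation}
After shrinking $B$, there is a closed subspace $\cZ\subset U$ with the following properties.
\begin{enumerate}[\upshape(a)]
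\item A deformation of $x$ lies in $\cZ$ if and only if it satisfies \textup{(T1)} and \textup{(T2)}.
\item The space $X_{\tri}\cap B$ is the closed subspace of $\cZ$ defined by the ideal of functions killed by a power of $\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
We will construct $\cZ$ so that a point of $U$ with values in a finite local algebra lies in $\cZ$ exactly when $D'$ has a triangulation with parameter $\delta'$ over that algebra. Then (a) follows from Lemma \ref{lem:T1}.

The space $H^0(\bar D'(\bar\delta_1'^{-1}))$ is a line, because $\bar\delta$ is multiplicity free. So near $x$ the cohomology of $D'(\delta_1'^{-1})$ is computed by a complex of free modules $\cO\to\cO^u\to\cO^v$. Let $U_1$ be the zero locus of the first differential.

Over $U_1$ we get a map $\cR(\delta_1')\to D'$, which is a split injection of $\cR$-modules at $x$. It remains split after shrinking. Indeed, Frobenius reduces this to a statement over one closed annulus, where it is an open condition on the base. A point with values in a finite local algebra $A$ lies in $U_1$ if and only if there is a map $\cR_A(\delta_1')\to D'_A$ with non-zero reduction. Any such map is a unit multiple of the universal one. We now repeat the construction with $D'/\cR(\delta_1')$ over $U_1$, and so on. This gives $\cZ$.

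We turn to (b). Over a finite local algebra, a triangulation of $D$ with parameter $\delta$ gives one of $D'$ with parameter $\delta'$, by (i). Where $\Delta$ is invertible, each modification can be undone using (ii), so the converse holds as well.

It follows that the points of $\cZ\setminus\{\Delta=0\}$ are exactly the points of $U_{\tri}\cap B$ with $\Delta\neq0$. It also follows that the completion of $\cZ$ at such a point parameterizes the trianguline deformations. This functor is formally smooth: characters lift, and extension classes lift because $H^2(\cR_L(\delta_i/\delta_j))=0$. Thus $\cZ\setminus\{\Delta=0\}$ is reduced.

The ideal in (b) therefore defines the reduced Zariski closure in $B$ of $(U_{\tri}\cap B)\setminus\{\Delta=0\}$. By Theorem \ref{thm:known}, this closure is $X_{\tri}\cap B$.
\end{proof}

\section{Flatness of the Sen operator}\label{sec:flat}

Let $\bar P_\bullet$ be the triangulation of $\bar D'$ with parameter $\bar\delta'$. By \eqref{eq:equalweights} and multiplicity freeness, no ratio $\bar\delta_i'/\bar\delta_j'$ with $i\neq j$ lies in $\cT^+\cup\cT^-$. So we may build a versal family by successive extensions, following Chenevier \cite{Chenevier}.

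Let $W_0$ be a point, and put $P_0=0$. Suppose that we have an affinoid $W_{m-1}$ carrying a module $P_{m-1}$. Let $\cT_m$ be a small affinoid neighborhood of $\bar\delta_m'$, with universal character $\delta_m'$. Over $W_{m-1}\times\cT_m$, the module
\[
N_m=P_{m-1}(\delta_m'^{-1})
\]
has vanishing $H^0$ and $H^2$ at every point, after shrinking. So $H^1(N_m)$ is a vector bundle whose formation commutes with base change. Let $W_m$ be an affinoid neighborhood of the class of $\bar P_m$ in its total space, and let $P_m$ be the universal extension. The space $W_n$ is smooth over $\cT^n$.

Enlarge $L$ so that the modules $\cV_\tau(P_n)$ of Section \ref{subsec:sen} are defined. After shrinking, each of them splits into summands indexed by the blocks $(\tau,\eta)$, according to the eigenvalues of $\nabla$ at the base point. The triangulation induces a complete flag on each summand, with steps labeled by the indices that belong to the block.

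Let $W\to W_n$ be the bundle of bases adapted to these flags, and choose $y\in W$ above the base point. Let $\fb$ be the product, over the blocks, of the spaces of upper triangular matrices of the appropriate sizes. The matrices of the operators $\nabla-\wt_\tau\eta$ define a map
\[
\sigma\colon W\to\fb .
\]

\begin{proposition}\label{prop:flat}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item The completion of $W$ at $y$ is formally smooth over the groupoid of deformations of the triangulated module $\bar D'$.
\item The map $\sigma$ is flat at $y$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), take a triangulated deformation over a test ring $A$. Suppose that its reduction to a quotient of $A$ is identified with a point of $W$. Lift the identifications of the graded pieces with the modules $\cR(\delta_m')$. The successive extension classes then define an $A$-point of $W_n$ lifting the given point. The isomorphisms of extensions are unique, because $H^0(N_m)=0$, so they lift the given ones. Adapted bases also lift.

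For (b), both spaces are smooth. So it suffices to show that the fiber $F=\sigma^{-1}(\sigma(y))$ has dimension at most $\dim W-\dim\fb$ near $y$. Let $\fn\subset\fb$ be the strictly upper triangular part, so that $\dim\fb=nd+\dim\fn$.

The weights are constant on $F$. Near $y$, the parameter of a point of $F$ therefore lies in the $n$-dimensional space of unramified twists of $\bar\delta'$, and its characters are pairwise distinct. For such a parameter $\delta'$, let
\[
e(\delta')=\#\{(i,j): i<j,\ \delta_i'/\delta_j'=|\cdot|_K\}.
\]
The pairs counted here are the edges of a disjoint union of paths, since the $\delta_i'$ are distinct and $|\cdot|_K$ has infinite order. Hence the locus where $e(\delta')=e$ has dimension at most $n-e$.

Now fix $\delta'$, and let $W_{\delta'}$ be the fiber of $W$ over it. This fiber is smooth of dimension $\dim W-n(d+1)$. We bound from below the rank of the differential of $\sigma|_{W_{\delta'}}$ at a point of $F$. This differential takes values in $\fn$.

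Keep $P_{m-1}$ and its bases fixed, and vary the class of $P_m$ and the basis vectors labeled $m$. The columns of $\sigma$ with smaller labels do not change. Changing the basis vectors moves the columns labeled $m$ by arbitrary elements of the image of $\nabla$ on the $\cV_\tau(N_m)$. Modulo this image, and by \eqref{eq:H1}, these columns represent the image of the extension class in $H^1(N_m/tN_m)$. The cokernel of
\[
H^1(N_m)\to H^1(N_m/tN_m)
\]
embeds in $H^2(tN_m)$. So the rank of the differential is at least $\dim\fn-\sum_m\dim H^2(tN_m)$.

The module $tN_m$ has graded pieces $t\cR(\delta_i'/\delta_m')$ with $i<m$. Such a piece has non-zero $H^2$ only if $\delta_i'/\delta_m'$ is $|\cdot|_K$ times an algebraic character. By \eqref{eq:equalweights}, that algebraic character is trivial. Thus $\sum_m\dim H^2(tN_m)\leq e(\delta')$, and
\[
\dim(F\cap W_{\delta'})\leq\dim W-n(d+1)-\dim\fn+e(\delta').
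\]
Adding the dimension $n-e$ of the locus of parameters, we find that $\dim F\leq\dim W-\dim\fb$.
\end{proof}

\section{Points of the trianguline variety}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $A$ be a test ring, and let $(r,\delta)$ be an $A$-point of $\fX\times\cT^n$ with $\bar\delta$ multiplicity free. Then $(r,\delta)$ lies in $X_{\tri}$ if and only if it satisfies conditions \textup{(T1)}, \textup{(T2)} and \textup{(T3)} of Definition \ref{def:conditions}.
\end{theorem}

\begin{proof}
Let $x=(\bar r,\bar\delta)$. If $x$ fails (T1) or (T2), then so does $(r,\delta)$, and $x\notin X_{\tri}$ by Theorem \ref{thm:known}. So we may assume that $x$ is as in Sections \ref{sec:change} and \ref{sec:flat}.

Let $R$ be the completed local ring of $\cZ$ at $x$, and let $I\subset R$ be the ideal of elements killed by a power of $\Delta$. Completion is flat. By Proposition \ref{prop:saturation}, it therefore remains to prove that a deformation $R\to A$ kills $I$ if and only if it satisfies (T3). We allow the possibility that $I=R$. The proof has three steps.

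\smallskip
\noindent\emph{Step 1: the model.}
For a block $(\tau,\eta)$, define $h(m)=\wt_\tau(\bar\delta_m/\eta)$ on the ordered set of indices that belong to it. Let $S^{\nv}$ be the product, over the blocks, of the subschemes of $Y_h^{\nv}$ where $F_\bullet$ is the standard flag. Define $S\subset S^{\nv}$ in the same way using $Y_h$. The operators $\nu$ give a map $S^{\nv}\to\fb$.

Let $\disc$ now denote the product of the discriminants of all the blocks. The schemes $Y_h$ and $Y_h^{\nv}$ are homogeneous fiber bundles over the variety of flags $F_\bullet$. So Theorem \ref{thm:flags} shows that the ideal of $S$ in $S^{\nv}$ consists of the sections killed by a power of $\disc$.

Consider a deformation of $x$ satisfying (T1), with bases of the $V_{\tau,\eta}(D)$ adapted to $M_\bullet$. Put $E_j=\Fil^{-j}$. By Proposition \ref{prop:fontaine}(a), the eigenvalues $a_m$ are the elements $\wt_\tau\delta_m-\wt_\tau\bar\delta_m$. By Proposition \ref{prop:fontaine}(c), condition (T2) says that we have a point of $S^{\nv}$. Condition (T3) for the characters $\eta z_\tau^j$ says that this point lies in $S$. These instances of (T3) imply all the others.

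In particular, $x$ and the bases given by $y$ define a point $s\in S^{\nv}$ above $\sigma(y)$.

\smallskip
\noindent\emph{Step 2: a common flat cover.}
Let $R_1$ be the completed local ring of $W\times_\fb S^{\nv}$ at $(y,s)$. By Proposition \ref{prop:flat}(b), it is flat over the local ring of $S^{\nv}$ at $s$.

An $A$-point of $R_1$ gives a triangulated deformation $D'$ of $\bar D'$. By Proposition \ref{prop:fontaine}(d), it also gives $\nu$-stable filtrations of the modules $V_{\tau,\eta}(D')$. By Proposition \ref{prop:fontaine}(b), these filtrations define a deformation $D\subset D'[1/t]$ of $D_{\rig}(\bar r)$. Hence we get a deformation of $\bar r$. Adding a basis of this Galois representation gives a functor that is pro-represented by a power series ring $R_2$ over $R_1$.

The resulting pairs $(r,\delta)$ satisfy (T1) and (T2), so we obtain a local homomorphism $R\to R_2$. It is formally smooth. Indeed, a point of $R$ determines $D'$, its unique triangulation, the filtrations and the basis of the Galois representation. What remains is to lift the point of $W$, and this is possible by Proposition \ref{prop:flat}(a).

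\smallskip
\noindent\emph{Step 3: comparing the ideals.}
In $R_2$, the elements $\Delta$ and $\disc$ agree up to a unit. The formation of the ideal of elements killed by a power of a given element commutes with flat base change. We apply this once to $R\to R_2$ and once to the map from the local ring of $S^{\nv}$. We conclude that $IR_2$ is generated by the ideal of $S$ in $S^{\nv}$.

By formal smoothness, any deformation $R\to A$ extends to $R_2\to A$. It kills $I$ if and only if the extension kills $IR_2$. This happens if and only if the corresponding point of $S^{\nv}$ lies in $S$. By Step 1, that is condition (T3).
\end{proof}

\begin{remark}
Suppose that $K=\Q_p$ and $n=2$. Condition (T3) is automatic unless $\wt\bar\delta_2-\wt\bar\delta_1$ is a positive integer. In that case it says that $V_\eta(M_1)=\Fil^0$ for $\eta=\bar\delta_1$. Equivalently, $D$ itself has a triangulation with parameter $\delta$.
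\end{remark}

\section{Weakly refined deformations}\label{sec:refined}

\begin{theorem}\label{thm:refined}
Let $x=(\bar r,\bar\delta)$ be a point of $X_{\tri}$ with $\bar\delta$ multiplicity free. Assume that, for each $\tau$, the weights are integers with $\wt_\tau\bar\delta_1\geq\dots\geq\wt_\tau\bar\delta_n$. Let $(r,\delta)$ be a deformation of $x$ to a test ring $A$, and put $D=D_{\rig}(r)$.
\begin{enumerate}[\upshape(a)]
\item The deformation lies in $X_{\tri}$ if and only if it satisfies \textup{(T1)} and \textup{(T2)}.
\item Assume moreover that $\bar\delta_1\cdots\bar\delta_i/\prod_{m\in I}\bar\delta_m$ is not algebraic, for each $i$ and each subset $I\neq\{1,\dots,i\}$ of size $i$. Then the deformation lies in $X_{\tri}$ if and only if it satisfies \textup{(T2)} and, for each $i$, there is a morphism
\[
e_i\colon\cR_A(\delta_1\cdots\delta_i)\to\wedge^iD
\]
with non-zero reduction.
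\end{enumerate}
\end{theorem}

\begin{proof}
The functions $h$ in the proof of Theorem \ref{thm:main} are non-increasing. So (a) follows from that theorem and Lemma \ref{lem:propagate}(a).

For (b), we may assume (T2), and we must show that the $e_i$ exist if and only if (T1) holds. Put $M=D[1/t]$.

Suppose that (T1) holds. The inclusion $\wedge^iM_i\subset\wedge^iM$ gives $e_i$ after inverting $t$. Take $\eta=\bar\delta_1\cdots\bar\delta_i$. All the weights of $\wedge^i\bar D(\eta^{-1})$ are non-positive integers, so $\Fil^0$ is the whole of $V_{\tau,\eta}(\wedge^iD)$. The filtration on the source has its only jump in degree $0$. Thus our map respects the filtrations. By Proposition \ref{prop:fontaine}(b), it is defined without inverting $t$.

Conversely, suppose that the $e_i$ exist. We construct $M_i$ by induction, lifting the triangulation $\bar M_\bullet$ given by Theorem \ref{thm:known}. Given $M_{i-1}$, consider the submodule
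\[
\wedge^{i-1}M_{i-1}\otimes(M/M_{i-1})\subset\wedge^iM .
\]
The quotient is a successive extension of modules $\cR_L(\prod_{m\in I}\bar\delta_m)[1/t]$ with $I\not\supset\{1,\dots,i-1\}$. By our hypothesis, it receives no non-zero map from the source of $e_i$. So $e_i$ defines a map $\cR_A(\delta_i)[1/t]\to M/M_{i-1}$ with non-zero reduction. Since $\bar\delta$ is multiplicity free, this reduction is an isomorphism onto $\bar M_i/\bar M_{i-1}$. The map is therefore a split injection of $\cR_A[1/t]$-modules, and its image defines $M_i$.
\end{proof}

\begin{remark}
The deformation problem in Theorem \ref{thm:refined}(b) is defined without reference to any closure. The theorem shows that its universal ring is the completed local ring of $X_{\tri}$ at $x$. In particular, that ring is reduced, and it is equidimensional of dimension $n^2+d\,n(n+1)/2$ by \cite[Th\'eor\`eme 2.6]{BHS17}.
\end{remark}

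\appendix

\section{A direct image}

We keep the notation of Proposition \ref{prop:member}. Thus $X_{ie}$ parameterizes $\nu$ with stable subspaces $F$ and $E$ of dimensions $i$ and $e$. The scheme $\Omega$ records in addition a stable hyperplane $H$ containing both. We let $T$ be the eigenvalue of $\nu$ on $V/H$.

\begin{proposition}\label{prop:koszul}
The derived direct image of $\cO_\Omega$ on $X_{ie}$ is the sheaf $\cO[T]/\Fitt(V/(F+E))$.
\end{proposition}

\begin{proof}
Let $\mathbb A$ be the smooth variety of tuples $(\nu,F,E,T)$ in which $E$ is stable and $F$ is arbitrary. Then $X_{ie}\times\Af^1\subset\mathbb A$ is the zero locus of the section $f$ of $\Hom(F,V/F)$ induced by $\nu$. Put $V'=V/E$ and $c=n-e$. Let $q\colon\mathbf P\to\mathbb A$ be the bundle of hyperplanes $H\supset E$, with $\cO(1)=V/H$.

Consider the map $F\oplus V'\to V'$ given by the projection and by $T-\nu$. Let $I$ be the ideal of its maximal minors. On $X_{ie}\times\Af^1$ this map is a presentation of $V/(F+E)$, so $I$ restricts to the Fitting ideal.

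Let $\Omega_0\subset\mathbf P$ be the locus where the composite $F\oplus V'\to\cO(1)$ vanishes. It is smooth of codimension $i+c$. So $\cO_{\Omega_0}$ has a Koszul resolution, with $\wedge^s(F\oplus V')(-s)$ in degree $-s$. For $u>0$, the complex $Rq_*\cO(-u)$ vanishes if $u<c$, and sits in degree $c-1$ otherwise. This gives the usual Eagon--Northcott description, together with a bound for the twists:
\begin{equation}\label{eq:EN}
Rq_*\cO_{\Omega_0}=\cO/I,\qquad Rq_*\cO_{\Omega_0}(-m)\in D^{\leq m-1}\quad(m\geq1).
\end{equation}

On $\Omega_0$ we have $\nu F\subset H$, so $f$ comes from a section $f'$ of $\Hom(F,H/F)$. The zero locus of $f'$ is $\Omega$. We have $\dim\Omega_0=n^2+i(n-1-i)$. We also have $\dim\Omega=n^2$, because there are finitely many orbits of triples $(F,H,E)$, and the part of $\Omega$ over each orbit has dimension $n^2$. So $f'$ is a regular section, and its Koszul complex $\mathsf K(f')$ resolves $\cO_\Omega$.

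Over $\Omega_0$ there is a surjection $\mathsf K(f)\to\mathsf K(f')$. It is induced by the exact sequence
\[
0\to F(-1)\to F\otimes(V/F)^\vee\to F\otimes(H/F)^\vee\to0 .
\]
Its kernel vanishes in degree $0$. For $k\geq1$, the kernel in degree $-k$ has a left resolution whose term in degree $1-m$ is
\[
\Sym^m(F)\otimes\wedge^{k-m}\bigl(F\otimes(V/F)^\vee\bigr)\otimes\cO_{\Omega_0}(-m),\qquad 1\leq m\leq k.
\]
By \eqref{eq:EN}, the direct image of each term of the kernel lies in $D^{\leq0}$. So the direct image of the whole kernel lies in $D^{\leq-1}$.

It follows that $Rq_*\cO_\Omega$ and $\mathsf K(f)\otimes\cO/I$ have the same cohomology in degrees $\geq0$. Hence $Rq_*\cO_\Omega=\cO/(f,I)$, as claimed.
\end{proof}

\end{document}
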